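# The uniqueness range for the superlinear plasma problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartolucci and Jevnikar proved uniqueness and monotonicity of solutions of the plasma problem with exponent $p$ for $\lambda<\frac1p\Lambda(\Omega,2p)$, where $\Lambda$ is a Sobolev constant. We enlarge this interval for every domain, every dimension and every subcritical $p>1$, with no sign condition on the boundary value. In the plane we show that the factor $1/p$ has the wrong order: the best factor is at least $1/5$ and tends to $2/e$ as $p\to\infty$. The best threshold valid for all planar domains of unit area lies between $8\pi/(p+5)$ and $8\pi/(p-1)$. In dimension $N$ we determine the corresponding threshold up to a factor $2^{2/N}$. We also extend the sharp planar positivity threshold to all dimensions.

## 1. Introduction

Let $N\ge2$ and $1<p<p_N$, where $p_2=\infty$ and $p_N=N/(N-2)$ for $N\geq 3$. Put $q=p/(p-1)$, so that $2/N>1/q$. A *domain* is a bounded connected open set $\Omega\subset\mathbb R^N$ of class $C^3$ with $|\Omega|=1$. We write $B$ for the ball of unit volume centred at $0$.

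For $\lambda\ge0$ we consider the plasma problem of Berestycki and Brezis [BB], in the form

$$
-\Delta\psi=(\alpha+\lambda\psi)_+^p\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega,\qquad \int_\Omega(\alpha+\lambda\psi)_+^p=1. \tag{$P_\lambda$}
$$

The unknowns are $\alpha\in\mathbb R$ and $\psi\in C^2(\overline\Omega)$. The energy is $E=\frac12\int_\Omega|\nabla\psi|^2$. For $\lambda>0$, the substitution $v=\lambda^{1/(p-1)}(\alpha+\lambda\psi)$ gives the equivalent problem

$$
-\Delta v=v_+^p\ \text{ in }\Omega,\qquad v=\gamma:=\lambda^{1/(p-1)}\alpha\ \text{ on }\partial\Omega,\qquad \int_\Omega v_+^p=\lambda^q. \tag{1}
$$

For $2\le t<2p_N$ define

$$
\Lambda(\Omega,t)=\inf_{\phi}\frac{\int_\Omega|\nabla\phi|^2}{\|\phi\|_t^2},\qquad 
\Lambda^\sharp(\Omega,t)=\inf_{\phi}\frac{\int_\Omega|\nabla\phi|^2}{\min_{c\in\mathbb R}\|\phi-c\|_t^2},
$$

where $\phi$ ranges over $H_0^1(\Omega)\setminus\{0\}$.

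### Previous results

The main theorem of Bartolucci and Jevnikar [BJ] states that for

$$
0\le\lambda<\tfrac1p\Lambda(\Omega,2p) \tag{2}
$$

there is exactly one solution with $\alpha\ge0$. It has $\alpha>0$, depends analytically on $\lambda$, and satisfies $\alpha'<0<E'$. They left open the sharpness of (2) for $p>1$.

For $N=2$, the sharp positivity estimate of [BJ2, BJW] gives $\alpha>0$ whenever

$$
\lambda<\Big(\frac{8\pi}{p+1}\Big)^{\frac{p-1}{2p}}\Lambda(\Omega,p+1)^{\frac{p+1}{2p}}. \tag{3}
$$

This leads to uniqueness without a sign condition in the plane. For $N\ge3$, the positivity of $\alpha$ is described in [BJWW1] as a major obstacle.

Balls are treated in [BS, BJ, BJWW2], generic continuation of the branch in [BHJY], and other Grad–Shafranov type equations in [BGJWW]. Uniqueness for the Lane–Emden problem, which is the case $\alpha=0$, was recently proved on convex planar domains [CLPZZ, BCDT]. To my knowledge, (2) has remained the best explicit range of uniqueness and monotonicity on general domains.

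### New results

Let $\theta(r)$ be the radial solution of $-\Delta\theta=\theta_+^p$ in $\mathbb R^N$ with $\theta(0)=1$. It is decreasing and has a zero $R_0$. Let $R_1\in(0,R_0)$ be the first zero of $r\theta'+\frac2{p-1}\theta$. Set

$$
\ell(r)=|B_r|^{\frac2N-\frac1q}\Big(\int_{B_r}\theta_+^p\Big)^{1/q},\qquad \ell_0=\ell(R_0),\qquad \ell_1=\ell(R_1).
$$

The function $\ell$ increases strictly from $0$ to $\infty$. The rescalings $\theta_a(x)=a\,\theta(a^{(p-1)/2}|x|)$ solve the same equation. If $a^{(p-1)/2}B=B_r$, then $\theta_a$ solves (1) on $B$ with $\lambda=\ell(r)$.

Define $T(\Omega,p)=\max\{T_1,T_2,T_3\}$, where

$$
T_1=\frac{\Lambda^\sharp(\Omega,2p)}p,\qquad T_2=\ell_1,\qquad 
T_3=\begin{cases}\dfrac{8\pi}{p+4}\Big(\dfrac{\Lambda^\sharp(\Omega,2)}{8\pi\sqrt e}\Big)^{1/p}&N=2,\\[2mm]0&N\ge3.\end{cases}
$$

**Theorem 1 (uniqueness and monotonicity).** *For every domain, $T(\Omega,p)>\frac1p\Lambda(\Omega,2p)$. For each $\lambda\in[0,T(\Omega,p))$, problem $(P_\lambda)$ has exactly one solution, with no restriction on the sign of $\alpha$. These solutions form a $C^1$ curve, real analytic where $\alpha>0$, and*

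$$
E'>0,\qquad \alpha'=-2E-\frac\lambda qE'<0 .
$$

*For $0<\lambda<\ell_1$ one also has $\partial_\lambda v>0$ on $\overline\Omega$. This last property fails on $B$ at $\lambda=\ell_1$.*

Two optimal constants measure the sharpness of this result.

- $U(N,p)$ is the largest $U$ such that, on every domain in $\mathbb R^N$, $(P_\lambda)$ has exactly one solution for all $\lambda<U$.
- $C(p)$ is the largest $C$ such that, on every planar domain, $(P_\lambda)$ has exactly one solution for all $\lambda<C\Lambda(\Omega,2p)$.

In the plane, (2) corresponds to $C(p)\ge1/p$ and $U(2,p)\ge(4\pi e+o(1))/p^2$ as $p\to\infty$.

**Theorem 2 (size and sharpness of the range).**

*(a) $C(p)\ge1/\min\{p,5\}$ for all $p>1$, and $\lim_{p\to\infty}C(p)=2/e$.*

*(b) For all $p>1$,*
$$\frac{8\pi}{p+5}<U(2,p)<\frac{8\pi}{p-1}.$$

*(c) In every dimension, $\ell_1\le U(N,p)\le2^{2/N}\ell_1$. Moreover $U(N,p)\to2^{2/N}\Lambda(B,2)$ as $p\to1$.*

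All the lower bounds come from Theorem 1, so monotonicity holds in those ranges too.

**Theorem 3 (positivity).** *If $(P_\lambda)$ has a solution with $\alpha\le0$, then $\lambda\ge\Lambda(\Omega,2p)$ and*

$$
\lambda\ge\ell_0\Big(\frac{\Lambda(\Omega,p+1)}{\Lambda(B,p+1)}\Big)^{\vartheta}\ge\ell_0,\qquad 
\vartheta=\frac{2-N/q}{2-N\frac{p-1}{p+1}} . \tag{4}
$$

*Equality in (4) is attained on $B$.*

For $N=2$, (4) is the known threshold (3), so it is new only for $N\ge3$.

### Standard facts

Besides the classical rearrangement inequalities, which give $\Lambda(\Omega,t)\ge\Lambda(B,t)$, we use the following.

**(F1)** (Bol's inequality; see [Ba, Su].) Let $D\subset\mathbb R^2$ be the interior of a smooth Jordan curve. If $w\in C^2(\overline D)$ satisfies $-\Delta w\le e^w$ and $n=\int_De^w$, then $\big(\int_{\partial D}e^{w/2}\big)^2\ge\frac12n(8\pi-n)$.

**(F2)** (Talenti [Ta].) Let $-\Delta v=\rho\ge0$ in $\Omega$, with $\rho$ bounded and $v$ constant on $\partial\Omega$. The decreasing rearrangement $v^*$ is continuous on $[0,1]$ and locally absolutely continuous in $(0,1)$. Almost everywhere,
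$$-(v^*)'(s)\le k(s)\int_0^s\rho^*,\qquad k(s)=N^{-2}|B_1|^{-2/N}s^{2/N-2}.$$

**(F3)** (Greco–Lucia [GL].) $\Lambda^\sharp(\Omega,2)\ge2^{2/N}\Lambda(B,2)$.

**(F4)** (Ren–Wei [RW].) For $N=2$, $t\Lambda(B,t)\to8\pi e$ as $t\to\infty$.

## 2. Stability implies uniqueness and monotonicity

For a solution of $(P_\lambda)$ put

$$
u=\alpha+\lambda\psi,\qquad W=pu_+^{p-1},\qquad V=\lambda W=pv_+^{p-1}.
$$

Let $\langle\phi\rangle=\int W\phi/\int W$ and $[\phi]=\phi-\langle\phi\rangle$. Call the solution *stable* if

$$
Q(\phi):=\int_\Omega|\nabla\phi|^2-\int_\Omega V[\phi]^2>0\qquad\text{for all }\phi\in H^1_0(\Omega)\setminus\{0\}.
$$

Note that $\int V[\phi]^2=\min_c\int V(\phi-c)^2$. The next lemma follows the scheme of [BJ], but allows either sign of $\alpha$.

**Lemma 4.** *Suppose that every solution with $\lambda\in[0,T)$ is stable. Then there is exactly one solution for each such $\lambda$. The solutions form a $C^1$ curve, analytic where $\alpha>0$, with $E'>0$ and $\alpha'=-2E-\lambda E'/q$.*

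*Proof.* **Compactness.** Since $\psi>0$ and $|\Omega|=1$, the constraint gives $1-\lambda\|\psi\|_\infty\le\alpha\le1$. Fix $r\in(N/2,q)$. Elliptic estimates and $\int u_+^p=1$ give

$$
\|\psi\|_\infty\le C\|u_+^p\|_r\le C(1+\lambda\|\psi\|_\infty)^{p(1-1/r)}.
$$

The exponent is less than $1$. So the solutions with $\lambda$ in a compact interval are bounded, and by elliptic regularity they form a compact subset of $\mathbb R\times C(\overline\Omega)$.

**Uniqueness.** Let $G$ be the Dirichlet Green operator. Solutions are the zeros of

$$
(\lambda,\alpha,\psi)\mapsto\Big(\int_\Omega(\alpha+\lambda\psi)_+^p-1,\ \ \psi-G[(\alpha+\lambda\psi)_+^p]\Big).
$$

This map is $C^1$ on $\mathbb R^2\times C(\overline\Omega)$, and analytic near solutions with $\alpha>0$. Its derivative in $(\alpha,\psi)$ is Fredholm of index zero.

An element $(b,\phi)$ of the kernel satisfies $b=-\lambda\langle\phi\rangle$ and $-\Delta\phi=V[\phi]$, with $\phi\in H^1_0$. Hence $Q(\phi)=0$, so $\phi=0$ and $b=0$. By the implicit function theorem and compactness, the number of solutions is finite and locally constant on $[0,T)$. It equals $1$ at $\lambda=0$. The implicit function theorem also gives the regularity of the curve.

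**Monotonicity.** Let $\eta=\partial_\lambda\psi$. Differentiating the constraint gives $\alpha'=-\langle\psi\rangle-\lambda\langle\eta\rangle$, and therefore

$$-\Delta\eta=V[\eta]+W[\psi].$$

Testing with $\eta$ gives $\int W[\psi][\eta]=Q(\eta)$. Testing with $\psi$ then gives

$$
E'=\int\nabla\psi\cdot\nabla\eta=\lambda Q(\eta)+\int W[\psi]^2>0,
$$

because $\psi$ is not constant on $\{u>0\}$.

Finally, differentiate the identity $\int u_+^{p+1}=\alpha+2\lambda E$. Since $\int u_+^p\psi=2E$ and $\int u_+^p\eta=E'$, we obtain

$$(p+1)(\alpha'+2E+\lambda E')=\alpha'+2E+2\lambda E'.$$

This is the formula for $\alpha'$. ∎

**Lemma 5.** *Every solution with $\lambda<T_1$ is stable, and $T_1>\frac1p\Lambda(\Omega,2p)$.*

*Proof.* Since $\|V\|_q=p\lambda$, Hölder's inequality gives $\int V(\phi-c)^2\le p\lambda\|\phi-c\|_{2p}^2$. Minimizing over $c$ proves stability.

Clearly $\Lambda^\sharp\ge\Lambda$. By compactness of the Sobolev embedding, $\Lambda^\sharp(\Omega,2p)$ is attained at some $\phi$. If the two constants were equal, then $\phi$ would be extremal for $\Lambda(\Omega,2p)$, and $c=0$ would minimize $\|\phi-c\|_{2p}$. The first property forces $\phi$ to have one sign. The second gives $\int|\phi|^{2p-2}\phi=0$, a contradiction. ∎

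## 3. The planar estimate

In this section $N=2$. We dominate $V$ by $e^w$, where $w$ is a subsolution of Liouville's equation. A solution that is not stable must have $\int e^w\ge8\pi$. We then show that most of a mass $8\pi$ sits at levels near the maximum of $u$, where $e^w$ and $V$ are close.

The first lemma is a form of the eigenvalue estimate behind the $8\pi$ uniqueness theorems for the mean field equation, due to Suzuki [Su] and Bartolucci–Lin [BL]. We need it for subsolutions on domains of any topology, so we give a proof.

**Lemma 6.** *Let $w\in C^2(\overline\Omega)$ satisfy $-\Delta w\le e^w$. Suppose that $w$ equals a constant $w_\partial$ on $\partial\Omega$, that $w\ge w_\partial$ in $\Omega$, and that $A:=\int_\Omega e^w\le8\pi$. Then*

$$
\min_c\int_\Omega e^w(\phi-c)^2\le\frac A{8\pi}\int_\Omega|\nabla\phi|^2\qquad\text{for all }\phi\in H_0^1(\Omega).
$$

*Proof.* **Step 1: an isoperimetric inequality.** Extend $w$ by $w_\partial$ outside $\Omega$. Since $\partial_\nu w\le0$ on $\partial\Omega$, the extension is a Lipschitz distributional solution of $-\Delta w\le e^w$ in $\mathbb R^2$. Its mollification at scale $\varepsilon$, increased by $2\varepsilon\operatorname{Lip}(w)$, is a smooth solution of the same inequality. So (F1) holds for the extension.

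Let $j$ be the $8\pi$-periodic function equal to $\sqrt{x(8\pi-x)/2}$ on $[0,8\pi]$. It is a concave increasing function of $\operatorname{dist}(x,8\pi\mathbb Z)$ and vanishes at $0$. Hence $j$ is even and subadditive. Also $j(x)^2\le4\pi|x-8\pi|$.

Let $D\subset\mathbb R^2$ be the interior of a smooth Jordan curve, and let $n=\int_De^w$. We claim that $\int_{\partial D}e^{w/2}\ge j(n)$. For $n\le8\pi$ this is (F1). For $n>8\pi$, the Euclidean isoperimetric inequality gives

$$
\Big(\int_{\partial D}e^{w/2}\Big)^2\ge4\pi e^{w_\partial}|D|\ge4\pi\int_{D\setminus\Omega}e^w\ge4\pi(n-8\pi)\ge j(n)^2 .
$$

Now let $F$ be any smooth bounded open set. Its boundary consists of finitely many disjoint Jordan curves $\partial D_i$, and $1_F=\sum_i\pm1_{D_i}$ almost everywhere. Since $j$ is even and subadditive,

$$
\int_{\partial F}e^{w/2}\ge j\Big(\int_Fe^w\Big). \tag{5}
$$

**Step 2: the Poincaré inequality.** By density we may take $0\ne\phi\in C_c^\infty(\Omega)$. Integrals in $s$ and $t$ below are over $(\min\phi,\max\phi)$. Put

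$$y(t)=A^{-1}\int_{\Omega\cap\{\phi>t\}}e^w .$$

Almost every $t$ is a nonzero regular value of $\phi$. For such $t$,

$$z(t):=-y'(t)=A^{-1}\int_{\{\phi=t\}}\frac{e^w}{|\nabla\phi|}>0 .$$

Apply (5) to $\{\phi>t\}$ if $t>0$, and to $\{\phi<t\}$ if $t<0$. These sets have masses $Ay$ and $A(1-y)$ respectively. Since $A\le8\pi$, in both cases

$$\Big(\int_{\{\phi=t\}}e^{w/2}\Big)^2\ge4\pi A\,y(1-y).$$

The Cauchy–Schwarz inequality and the coarea formula give

$$
\int_\Omega|\nabla\phi|^2\ge4\pi\int\frac{y(1-y)}{z}\,dt. \tag{6}
$$

Let $K(a,b)=\min(a,b)-ab$, which is nonnegative on $[0,1]^2$. The variance of $\phi$ for the probability measure $A^{-1}e^w\,dx$ on $\Omega$ equals $\iint K(y(s),y(t))\,ds\,dt$. We use the inequality $2\le z(s)/z(t)+z(t)/z(s)$, the symmetry of $K$ and the monotonicity of $y$:

$$
\operatorname{Var}\phi\le\iint K(y(s),y(t))\frac{z(s)}{z(t)}\,ds\,dt
\le\int\frac{1}{z(t)}\int_0^1K(a,y(t))\,da\,dt
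=\frac12\int\frac{y(1-y)}z\,dt .
$$

Since $\min_c\int e^w(\phi-c)^2=A\operatorname{Var}\phi$, the lemma follows from (6). ∎

**Proposition 7.** *If $N=2$, every solution with $\lambda<T_3$ is stable.*

*Proof.* Take a solution that is not stable, so $\lambda>0$. Let $M=\max u>0$. Since $V\le p\lambda M^{p-1}$, the definition of $\Lambda^\sharp$ gives

$$
p\lambda M^{p-1}\ge\Lambda^\sharp(\Omega,2). \tag{7}
$$

**Step 1: the subsolution.** The function $e^\sigma(1-\sigma/p)_+^{p-1}$ is maximal at $\sigma=1$. Its maximum is $1/\delta$, where $\delta=q^{p-1}/e$. Define

$$
s=p\Big(1-\frac uM\Big)\ge0,\qquad w=w_0-s,\qquad e^{w_0}=\frac{p\lambda M^{p-1}}\delta .
$$

Then $V=p\lambda M^{p-1}(1-s/p)_+^{p-1}\le e^w$, and

$$
-\Delta w=\frac{p\lambda}Mu_+^p=\frac{u_+}M\,V\le e^w. \tag{8}
$$

Moreover $w$ is constant on $\partial\Omega$ and strictly larger inside. If $\int_\Omega e^w<8\pi$, then Lemma 6 and $V\le e^w$ would imply stability. Hence

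$$
\int_\Omega e^w\ge8\pi. \tag{9}
$$

**Step 2: location of the mass.** We claim that

$$
a(\sigma):=\int_{\{s<\sigma\}}e^w\ge8\pi(1-e^{-\sigma/2})\qquad\text{for all }\sigma>0. \tag{10}
$$

Let $\sigma_0$ be the boundary value of $s$. For $\sigma\ge\sigma_0$, (10) follows from (9). For $\sigma<\sigma_0$ we use a level-set argument of Bandle [Ba]. Put

$$\mu(\sigma)=|\{s<\sigma\}|,\qquad b(\sigma)=e^{w_0-\sigma}\mu(\sigma).$$

By Sard's theorem, almost every $\sigma\in(0,\sigma_0)$ is a regular value of $s$. For such $\sigma$, (8) gives $\int_{\{s=\sigma\}}|\nabla s|\le a(\sigma)$. The Cauchy–Schwarz and isoperimetric inequalities then give $a\mu'\ge4\pi\mu$. Since $a'=e^{w_0-\sigma}\mu'$, this says

$$aa'\ge4\pi b.$$

By Fubini's theorem and the monotonicity of $a$,

$$
a(\sigma)-b(\sigma)=\int_0^\sigma b\le\frac1{4\pi}\int_0^\sigma aa'\le\frac{a(\sigma)^2}{8\pi}.
$$

Since $a>0$, the last two displays give $a'\ge4\pi-a/2$ almost everywhere. So the nondecreasing function $e^{\sigma/2}a$ has derivative at least $4\pi e^{\sigma/2}$ almost everywhere. Integrating proves (10).

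**Step 3: conclusion.** Let $g(\sigma)=e^\sigma(1-\sigma/p)_+^p$, which is nonincreasing on $[0,\infty)$. Then $\frac{p\lambda}Mu_+^p=\delta g(s)e^w$. Integrating over $\Omega$ and using (10),

$$
\frac{p\lambda}M=\delta\int_0^p(-g')\,a\,d\sigma\ge4\pi\delta\int_0^pf\,d\sigma,\qquad f(\sigma)=e^{\sigma/2}\Big(1-\frac\sigma p\Big)^p .
$$

A direct computation gives

$$
-\Big(f\cdot\frac{p-\sigma}{p+\sigma+4}\Big)'=f\cdot\Big(\frac12-\frac{2\sigma+4}{(p+\sigma+4)^2}\Big)\le\frac f2 .
$$

Thus $\int_0^pf\ge2p/(p+4)$, and

$$
\frac{p\lambda}M\ge\frac{8\pi p\,\delta}{p+4}. \tag{11}
$$

The inequality $\log(1+x)\ge x-x^2/2$ at $x=1/(p-1)$ gives $\delta^{p-1}\ge e^{-1/2}$. Multiply (7) by the $(p-1)$-th power of (11). This eliminates $M$:

$$
(p\lambda)^p\ge\Big(\frac{8\pi p}{p+4}\Big)^{p-1}\frac{\Lambda^\sharp(\Omega,2)}{\sqrt e}
\ge\Big(\frac{8\pi p}{p+4}\Big)^{p}\,\frac{\Lambda^\sharp(\Omega,2)}{8\pi\sqrt e}.
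$$

Hence $\lambda\ge T_3$. ∎

## 4. Comparison with the ball

Now let $N\ge2$, and let $v$ solve (1) with $\lambda>0$. For $\Theta=\theta_a$, let $\Theta^*(s)$ be the value of $\Theta$ on the centred sphere enclosing volume $s$. Put

$$
m(s)=\int_0^s(v^*)_+^p\quad(0\le s\le1),\qquad m_a(s)=\int_0^s(\Theta^*)_+^p\quad(s\ge0).
$$

By (F2), $-(v^*)'\le km$. The radial equation gives $-(\Theta^*)'=km_a$. The next proof uses mass-preserving dilations as barriers, an idea familiar from the Keller–Segel equation (see [KY]).

**Lemma 8.** *If $m(1)\le m_a(1)$, then $m\le m_a$ on $[0,1]$.*

*Proof.* The number $m_a(1)$ increases strictly with $a$. By a limiting argument we may therefore assume $m(1)<m_a(1)$. Then the equation $m_a(\tau(s))=m(s)$ defines a function $\tau\in C^1[0,1]$ with $\tau(0)=0$, $\tau<1$ and $\Theta^*(\tau)>0$.

The ratio $\tau(s)/s$ extends continuously to $s=0$. Suppose its maximum $\kappa$ exceeds $1$. It is attained at some $s_0\in[0,1)$, where $\tau(s_0)=\kappa s_0$ and $\tau'(s_0)=\kappa$. Also $m(s)\le m_a(\kappa s)$ on $[0,1]$.

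Let $h(s)=\kappa^{1/p}\Theta^*(\kappa s)$. Differentiating $m_a(\tau)=m$ at $s_0$ gives $v^*(s_0)=h(s_0)>0$. Since $2/N>1/q$, for almost every $s$,

$$
-h'(s)=\kappa^{\frac2N-\frac1q}k(s)\,m_a(\kappa s)>k(s)m(s)\ge-(v^*)'(s).
$$

So $v^*>h>0$ just to the right of $s_0$. There $m'(s)>h(s)^p=\frac d{ds}m_a(\kappa s)$, and hence $m(s)>m_a(\kappa s)$. This is a contradiction. Thus $\tau(s)\le s$, which proves the lemma. ∎

**Proposition 9.** *If $0<\lambda<\ell_1$, then $\int V\phi^2<\int|\nabla\phi|^2$ for all $\phi\in H_0^1(\Omega)\setminus\{0\}$. In particular, the solution is stable.*

*Proof.* Choose $\Theta=\theta_a$ with $a^{(p-1)/2}B=B_{R_1}$. Then $\Theta>0$ on $\overline B$, and $m_a(1)=\ell_1^q>m(1)$. The function

$$Z=x\cdot\nabla\Theta+\tfrac2{p-1}\Theta$$

is positive in $B$, vanishes on $\partial B$, and solves $-\Delta Z=p\Theta^{p-1}Z$. The ratio $Z/\Theta$ is radially decreasing in $B$, because

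$$\big(r^{N-1}(Z'\Theta-Z\Theta')\big)'=-(p-1)r^{N-1}\Theta^pZ<0 .$$

Let $\rho^\star$ be the symmetric decreasing rearrangement of $v_+^p$ on $B$. The rearrangement of $V$ is then $V^\star=p(\rho^\star)^{1/q}$. Let $\beta$ be the first Dirichlet eigenvalue of $-\Delta\zeta=\beta V^\star\zeta$ in $B$. Its positive eigenfunction $\zeta$ is radial and nonincreasing. By the Hardy–Littlewood and Pólya–Szegő inequalities, it suffices to prove $\beta>1$.

Strict concavity of $t^{1/q}$ gives

$$
V^\star\le p\Theta^{p-1}+(p-1)\frac{\rho^\star-\Theta^p}\Theta .
$$

The inequality is strict on a set of positive measure, since $\rho^\star$ and $\Theta^p$ have different integrals.

By Lemma 8, $\rho^\star-\Theta^p$ has nonpositive integral over every centred ball in $B$. The function $\zeta Z/\Theta$ is nonnegative and radially nonincreasing. The layer-cake formula therefore gives $\int_B(\rho^\star-\Theta^p)\zeta Z/\Theta\le0$. Consequently

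$$
\int_BV^\star\zeta Z<\int_Bp\Theta^{p-1}\zeta Z=\int_B\nabla\zeta\cdot\nabla Z=\beta\int_BV^\star\zeta Z,
$$

and so $\beta>1$. ∎

**Proof of Theorem 1.** By Lemma 5 and Propositions 7 and 9, every solution with $\lambda<T(\Omega,p)$ is stable. Lemmas 4 and 5 then give all the assertions except those on $\dot v=\partial_\lambda v$.

This function satisfies $-\Delta\dot v=V\dot v$ in $\Omega$, equals $\gamma'$ on $\partial\Omega$, and has $\int V\dot v=q\lambda^{q-1}>0$. For $\lambda<\ell_1$, Proposition 9 gives the maximum principle for $-\Delta-V$. If $\gamma'\le0$, we would get $\dot v\le0$, which is impossible. So $\gamma'>0$ and $\dot v\ge0$. Then $\dot v$ is superharmonic, and $\dot v\ge\gamma'>0$.

On $B$ at $\lambda=\ell_1$, the function $\dot v$ is a multiple of $Z$, so it vanishes on $\partial B$. ∎

**Proof of Theorem 3.** If $\alpha\le0$, then $\lambda>0$ and $v_+\in H^1_0(\Omega)$. Testing (1) with $v_+$ and using Hölder's inequality,

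$$\int|\nabla v_+|^2=\int v_+^{p+1}\le\lambda\|v_+\|_{2p}^2 .$$

Hence $\lambda\ge\Lambda(\Omega,2p)$.

Next choose $\Theta=\theta_a$ with $m_a(1)=m(1)$. By Lemma 8, $m\le m_a$ with equality at $s=1$. Thus $m_a'(1)\le m'(1)=\gamma_+^p=0$. It follows that $\{\Theta>0\}=rB$ for some $r\le1$. By scaling, $\lambda=r^{N/q-2}\ell_0$.

By the Hardy–Littlewood–Pólya majorization theorem, $m\le m_a$ implies $\int_\Omega v_+^{p+1}\le\int_{rB}\Theta^{p+1}$. The function $\Theta$ is the only positive radial Dirichlet solution on $rB$, so it is extremal for $\Lambda(rB,p+1)$. Therefore

$$
\Lambda(\Omega,p+1)\le\Big(\int_\Omega v_+^{p+1}\Big)^{\frac{p-1}{p+1}}\le\Lambda(rB,p+1)=r^{N\frac{p-1}{p+1}-2}\Lambda(B,p+1).
$$

Eliminating $r$ gives (4). The radial solution on $B$ with $\lambda=\ell_0$ has $\alpha=0$ and gives equality. ∎

## 5. Sharpness

The upper bounds come from the familiar mechanism of symmetry breaking on dumbbells.

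**Proposition 10.** *For every $\lambda>2^{2/N}\ell_1$ there are numbers $\lambda_n\to\lambda$ and domains on which $(P_{\lambda_n})$ has at least two solutions.*

*Proof.* Let $\Omega_0$ be the union of two balls of volume $1/2$ with disjoint closures, exchanged by a reflection. Join them by thin necks. This gives smooth, connected, uniformly bounded, symmetric open sets $\Omega_n\supset\Omega_0$ with $|\Omega_n\setminus\Omega_0|\to0$.

For each $n\ge0$ we minimize

$$
\mathcal F(\rho,\psi)=\frac p{p+1}\int\rho^{1+1/p}-\lambda\int\rho\psi+\frac\lambda2\int|\nabla\psi|^2
$$

over probability densities $\rho\in L^{1+1/p}(\Omega_n)$ and $\psi\in H_0^1(\Omega_n)$. Fix $t\in(2p,2p_N)$. The Hölder and Sobolev inequalities give, uniformly in $n$,

$$\Big|\int\rho\psi\Big|\le C\Big(\int\rho^{1+1/p}\Big)^{p/t}\|\nabla\psi\|_2 .$$

Since $p/t<1/2$, the functional is uniformly coercive, and minimizers exist. Their Euler–Lagrange equations are $-\Delta\psi=\rho=(\alpha+\lambda\psi)_+^p$. By elliptic regularity they solve $(P_\lambda)$ on $\Omega_n$.

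Suppose that infinitely many $\Omega_n$ have a symmetric minimizer. Extend these minimizers by zero. A subsequence converges weakly in $L^{1+1/p}\times H^1$, with the second component converging strongly in $L^{p+1}$. The limit $(\rho,\psi)$ vanishes almost everywhere outside $\Omega_0$, so it is admissible on $\Omega_0$. Since $\min_{\Omega_n}\mathcal F\le\min_{\Omega_0}\mathcal F$, it is a symmetric minimizer on $\Omega_0$.

On each of the two balls, the corresponding $v$ has mass $\lambda^q/2$. By the Gidas–Ni–Nirenberg theorem [GNN], applied to the positive function $v-\gamma$, it is radial there. So it is a rescaling of $\theta|_{B_r}$, where

$$\ell(r)=(1/2)^{\frac2N-\frac1q}(\lambda^q/2)^{1/q}=2^{-2/N}\lambda>\ell_1 .$$

Hence $\min(r,R_0)>R_1$. The first Dirichlet eigenvalue of $-\Delta-p\theta_+^{p-1}$ is zero on $B_{R_1}$, and so it is negative on every larger ball. We can therefore find a smooth $\zeta$, compactly supported in the part of the first ball where $v>0$, with $\int|\nabla\zeta|^2<\int V\zeta^2$.

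Let $\phi$ be $\zeta$ minus its reflection. Then $\int V\phi=0$, so $(\rho+\varepsilon V\phi,\psi+\varepsilon\phi)$ is admissible for small $|\varepsilon|$. But

$$
\frac{d^2}{d\varepsilon^2}\Big|_{\varepsilon=0}\mathcal F(\rho+\varepsilon V\phi,\psi+\varepsilon\phi)=\lambda\int\big(|\nabla\phi|^2-V\phi^2\big)<0 .
$$

This contradicts minimality.

So for large $n$, a minimizer on $\Omega_n$ and its reflection are distinct solutions. Rescaling $\Omega_n$ to unit volume replaces $\lambda$ by $\lambda_n=\lambda|\Omega_n|^{2/N-1/q}$, which tends to $\lambda$. ∎

**Proof of Theorem 2(c).** The bounds $\ell_1\le U\le2^{2/N}\ell_1$ follow from Theorem 1 and Proposition 10.

Let $p\to1$. We have $\ell_1<\ell_0\le|B_{R_0}|^{2/N}$, and the right side tends to $\Lambda(B,2)$ by continuous dependence for the radial equation. This gives the upper limit.

For the lower limit, fix $t\in(2,2p_N)$ and let $\bar\phi$ be the mean of $\phi$. Then $\|\phi-\bar\phi\|_t\le2\Lambda(B,t)^{-1/2}\|\nabla\phi\|_2$. Interpolating between this bound and (F3) gives $\liminf_{p\to1}\inf_\Omega T_1\ge2^{2/N}\Lambda(B,2)$. ∎

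**Proof of Theorem 2(b).** Let $j_0=2.4048\ldots$ be the first zero of the Bessel function $J_0$. By (F3),

$$\frac{\Lambda^\sharp(\Omega,2)}{8\pi\sqrt e}\ge\frac{j_0^2}{4\sqrt e}>0.87>e^{-1/6}.$$

Also $\big(\frac{p+5}{p+4}\big)^p\ge e^{p/(p+5)}\ge e^{1/6}$. Hence $\inf_\Omega T_3>8\pi/(p+5)$.

For the upper bound, take $\Theta$ and $Z$ as in Proposition 9, and let $\gamma$ be the boundary value of $\Theta$. Since $Z=0$ on $\partial B$, the divergence theorem gives

$$\ell_1^q=\int_B\Theta^p=\frac{4\pi\gamma}{p-1}.$$

We also have $\gamma^p<\int_B\Theta^p=\ell_1^q$. So $\ell_1<4\pi/(p-1)$, and $U(2,p)\le2\ell_1<8\pi/(p-1)$. ∎

**Proof of Theorem 2(a).** We first bound $\Lambda(\Omega,2p)$ in terms of $L=\Lambda(\Omega,2)$, by averaging over translations as in Lieb [Li].

Let $\varphi$ be the first Dirichlet eigenfunction of $\Omega$, with $\|\varphi\|_2=1$. Let $\eta\ge0$ be a nonzero compactly supported Lipschitz function on $\mathbb R^2$, and put $\eta_y=\eta(\cdot-y)$. Integration by parts and Hölder's inequality give

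$$
\int|\nabla(\varphi\eta_y)|^2=\int\varphi^2\big(|\nabla\eta_y|^2+L\eta_y^2\big),\qquad
\|\varphi\eta_y\|_{2p}^2\ge\|\eta\|_{2p}^{2-2p}\int\varphi^2\eta_y^{2p}.
$$

Apply the definition of $\Lambda(\Omega,2p)$ to $\varphi\eta_y$ and integrate over $y\in\mathbb R^2$:

$$\Lambda(\Omega,2p)\,\|\eta\|_{2p}^2\le\int_{\mathbb R^2}\big(|\nabla\eta|^2+L\eta^2\big).$$

Take the Moser function $\eta=\min\{\log_+(\sqrt{2/L}/|x|),\,p/2\}$. It satisfies

$$\int|\nabla\eta|^2=\pi p,\qquad L\int\eta^2\le\pi,\qquad \|\eta\|_{2p}^2\ge\frac{p^2}{4e}\Big(\frac{2\pi}L\Big)^{1/p}.$$

Therefore

$$\Lambda(\Omega,2p)\le\frac{4\pi e(p+1)}{p^2}\Big(\frac L{2\pi}\Big)^{1/p}.$$

Since $\Lambda^\sharp(\Omega,2)\ge L$, every planar domain satisfies

$$
\frac{T_3}{\Lambda(\Omega,2p)}\ge\frac2e\cdot\frac{p^2}{(p+1)(p+4)}\,(4\sqrt e)^{-1/p}.
$$

The right side increases with $p$, exceeds $0.23$ at $p=5$, and tends to $2/e$. Together with Lemma 5, this gives $C(p)\ge1/\min\{p,5\}$ and $\liminf_{p\to\infty} C(p)\ge2/e$.

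Conversely, $\Lambda(\Omega,2p)\ge\Lambda(B,2p)$ implies $C(p)\Lambda(B,2p)\le U(2,p)<8\pi/(p-1)$. By (F4), $\limsup_{p\to\infty} C(p)\le2/e$. ∎

**Remark 11.** For $N=2$, the constant $\ell_0$ equals the right side of (3) for $\Omega=B$ [BJ2]. By (F4), $\ell_0\sim8\pi\sqrt e/p$, which exceeds $8\pi/(p-1)$ for large $p$. For such $p$, choose $\lambda\in(2\ell_1,\ell_0)$ in Proposition 10. By Theorem 3, the two minimizers found there have $\alpha>0$. So uniqueness can fail, even for variational solutions, strictly below the positivity threshold. In particular, the asymptotic constants $8\pi$ and $2/e$ remain optimal if one admits only solutions with $\alpha\ge0$, as in [BJ].

**Remark 12.** The exact value of $U(N,p)$ for a fixed $p$ is not determined here. The proof of Theorem 2 shows that $U(2,p)/(2\ell_1)\to1$ both as $p\to1$ and as $p\to\infty$. I conjecture that $U(2,p)=2\ell_1$ for every $p>1$.

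## References

[Ba] C. Bandle, *Isoperimetric Inequalities and Applications*, Pitman, 1980.

[BB] H. Berestycki, H. Brezis, On a free boundary problem arising in plasma physics, *Nonlinear Anal.* 4 (1980).

[BCDT] D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, Uniqueness of positive solutions of the planar Lane–Emden equation on bounded convex domains, arXiv:2612.01713.

[BGJWW] D. Bartolucci, G. Gu, A. Jevnikar, J. Wei, R. Wu, Qualitative bifurcation diagram for Grad–Shafranov type equations, arXiv:2607.26861.

[BHJY] D. Bartolucci, Y. Hu, A. Jevnikar, W. Yang, Generic properties of free boundary problems in plasma physics, *Nonlinearity* 35 (2022).

[BJ] D. Bartolucci, A. Jevnikar, On the uniqueness and monotonicity of solutions of free boundary problems, arXiv:2006.04770.

[BJ2] D. Bartolucci, A. Jevnikar, New universal estimates for free boundary problems arising in plasma physics, arXiv:2007.00421.

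[BJW] D. Bartolucci, A. Jevnikar, R. Wu, Sharp estimates, uniqueness and spikes condensation for superlinear free boundary problems arising in plasma physics, *Calc. Var. Partial Differential Equations*.

[BJWW1] D. Bartolucci, A. Jevnikar, J. Wei, R. Wu, The Rabinowitz continuum of subcritical Gelfand problems and free boundary-type equations arising in plasma physics, arXiv:2511.15289.

[BJWW2] D. Bartolucci, A. Jevnikar, J. Wei, R. Wu, Sharp spectral estimates for free boundary problems arising in plasma physics, *Differential Integral Equations* 39 (2026); arXiv:2604.01895.

[BL] D. Bartolucci, C.-S. Lin, Existence and uniqueness for mean field equations on multiply connected domains at the critical parameter, *Math. Ann.* 359 (2014).

[BS] C. Bandle, R. Sperb, Qualitative behavior and bounds in a nonlinear plasma problem, *SIAM J. Math. Anal.* 14 (1983).

[CLPZZ] H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, Uniqueness of positive solutions of the Lane–Emden equation in smooth convex planar domains, arXiv:2611.39692.

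[GL] A. Greco, M. Lucia, Laplacian eigenvalues for mean zero functions with constant Dirichlet data, *Forum Math.* 20 (2008).

[GNN] B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle, *Comm. Math. Phys.* 68 (1979).

[KY] I. Kim, Y. Yao, The Patlak–Keller–Segel model and its variations: properties of solutions via maximum principle, *SIAM J. Math. Anal.* 44 (2012).

[Li] E. H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, *Invent. Math.* 74 (1983).

[RW] X. Ren, J. Wei, On a two-dimensional elliptic problem with large exponent in nonlinearity, *Trans. Amer. Math. Soc.* 343 (1994).

[Su] T. Suzuki, Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 9 (1992).

[Ta] G. Talenti, Elliptic equations and rearrangements, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) 3 (1976).
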